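# Short proofs of Chudakov's conjecture and the Klurman–Mangerel gap theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klurman and Mangerel proved Chudakov's conjecture and classified the multiplicative functions with large gaps between consecutive values. We give short proofs of both results. As in the original, Tao's two-point correlation theorem handles the non-pretentious functions. The rest of Chudakov's conjecture then follows from one Gauss sum and Bessel's inequality. The gap theorems follow from one variance computation and a geometric sum.

## 1. Results

Write $\mathbb U$ for the closed unit disc, $\mathbb T$ for the unit circle, and $e(\theta)=e^{2\pi i\theta}$. For multiplicative $g,h:\mathbb N\to\mathbb U$ put
$$\mathbb D(g,h;x)^2=\sum_{p\le x}\frac{1-\operatorname{Re}g(p)\overline{h(p)}}{p},$$
and write $g\sim h$ if $\mathbb D(g,h;\infty)<\infty$.

The paper [KM] has two main results: Chudakov's conjecture, and a gap theorem that comes in three forms. We prove all of these, using the numbering of the arXiv version. We do not treat its separate proposition on Cohn's problem.

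**Theorem A** (Chudakov's conjecture; [KM, Theorem 1.9]). *Let $f:\mathbb N\to\mathbb C$ be completely multiplicative, take finitely many values, and vanish at only finitely many primes. If $\sum_{n\le x}f(n)=\alpha x+O(1)$ for some $\alpha\in\mathbb C$, then $f$ is a Dirichlet character.*

**Theorem B** ([KM, Theorem 1.3]). *Let $f:\mathbb N\to\mathbb T$ be multiplicative, with $|f(n+1)-f(n)|\ge\varepsilon>0$ for all large $n$. Then there are positive integers $k,q=O_\varepsilon(1)$ and a real $t$ such that:*

*(a) there are a completely multiplicative $g$ and a character $\chi$ mod $q$ with $\mathbb D(f,gn^{it};\infty)=O_\varepsilon(1)$ and $g(n)^k=\chi(n)$ for $(n,q)=1$;*

*(b) $|f((2q)^l)(2q)^{-ilt}-1|\ge\varepsilon$ for every $l\ge1$.*

**Theorem C** ([KM, Theorems 1.1 and 1.6]). *Let $f:\mathbb N\to\mathbb T$ be completely multiplicative, and let $L$ be the set of limit points of $f(n+1)\overline{f(n)}$. If $f(n)n^{-it}$ has finite order $k$ for some real $t$, then $L$ is the group $\mu_k$ of $k$th roots of unity. Otherwise $L=\mathbb T$. In particular, $\liminf|f(n+1)-f(n)|=0$.*

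**Theorem D** (a sharp form of [KM, Theorem 1.8]). *Let $f:\mathbb N\to\mathbb U$ be completely multiplicative. Then $\liminf|f(n+1)-f(n)|>0$ if and only if exactly one prime $p$ has $|f(p)|<1$ and one of the following holds:*

- *$p=2$;*
- *there are $t\in\mathbb R$, $k\ge1$ and a character $\chi$ mod $p$ of order $p-1$ with $(f(n)n^{-it})^k=\chi(n)$ whenever $p\nmid n$.*

These statements differ from those of [KM] in three ways.

- Part (b) in [KM] says only that $1$ is not a limit point. The arXiv statement also asserts $t=O_\varepsilon(1)$. This must be dropped, because $f(n)=(-1)^{n-1}n^{i\tau}$ satisfies the hypothesis with $\varepsilon=1$ and forces $t=\tau$.
- Theorem D gives the conclusions of [KM, Theorem 1.8] with modulus $p$, with $g=fn^{-it}$ away from $p$, and with empty exceptional set. It also gives the converse.
- We omit the word "minimal", since one can always pass to least admissible integers.

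### Previous proofs

Glazkov proved Theorem A for $\alpha\ne0$. The proof in [KM] for $\alpha=0$ uses correlation formulas for pretentious functions and a long positivity analysis of Euler products.

The simplest earlier proof I know is by Klurman, Mangerel, Pohoata and Teräväinen [KMPT], whose theorems are more general. After applying Tao's theorem, it has three stages:

1. a Turán–Kubilius concentration inequality and a "rotation trick" leave finitely many exceptional primes;
2. a perturbation lemma reduces to one exceptional prime;
3. an argument with digit expansions removes that prime.

The case $\alpha\neq0$ is treated separately, using Halász's theorem.

The proofs of Theorems B–D in [KM] use Tao's theorem, the Erdős–Turán inequality, a sieve, correlation formulas and Szemerédi's theorem. Later work on completely multiplicative functions and more general linear forms [CMT, L, Ta] avoids Szemerédi's theorem. It uses the concentration inequality together with multiplicative Følner averages or the rotation trick.

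The last sentence of Theorem C has an elementary proof, due to Donoso, Le, Moreira and Sun [DLMS, Corollary 1.7]. The pigeonhole argument can be put as follows, using sets that go back to Heath-Brown [HB]. Suppose $|f(n+1)-f(n)|\ge\varepsilon$ for $n\ge n_0$. Call a finite set $S\subset\mathbb N$ *good* if $a/(b-a)$ is an integer $\ge n_0$ for all $a<b$ in $S$. The values of $f$ on a good set are $\varepsilon$-separated, so good sets have bounded size. But if $S$ is good, so is the translate of $S\cup\{0\}$ by $n_0\prod_{a\in S}a$, a contradiction. I claim no improvement on this special case. The argument does not give Theorem B, Theorem D, or the limit set in Theorem C.

### What is new

The main novelty is the proof of Theorem A. Let $F(m)$ be the mean of $f(n)e(n/m)$. Bessel's inequality, applied to the partial sums, gives $mF(m)\to0$. On the other hand, suppose that $f\sim\chi$, with $\chi$ primitive mod $q$, and that $f(p)\notin\{0,\chi(p)\}$ for a single prime $p$. Then $|mF(m)|$ is a positive constant along $m=qp^\nu$. This contradiction replaces all three stages above, and it covers every $\alpha$ at once.

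For the gap theorems we keep the pair $(n,An+1)$ from [KM] and restrict to a progression, as in [CMT, L, Ta]. Concentration is replaced by the fact that a unimodular variable with mean $\gamma$ has variance $1-|\gamma|^2$. The equidistribution step is replaced by a geometric sum. One proposition then gives Theorems B, C and D.

No result of [KM] or its successors is used. Apart from textbook facts, the only input is Tao's theorem. The earlier proofs also start from it, and it says nothing about pretentious functions, which is where their work lies.

## 2. Tools

We freely use the triangle inequalities [GS]
$$\mathbb D(g,h)\le\mathbb D(g,u)+\mathbb D(u,h),\qquad \mathbb D(g_1g_2,h_1h_2)\le\mathbb D(g_1,h_1)+\mathbb D(g_2,h_2),$$
valid for each $x$. Since $1-\cos y\le y^2/2$, we have
$$\mathbb D(1,n^{i\tau};x)\ll|\tau|\log x.\tag{1}$$
Conversely, for $x$ large in terms of $B$,
$$\mathbb D(1,n^{i\tau};x)\le B\ \text{ and }\ |\tau|\le x^3\quad\Longrightarrow\quad|\tau|\ll_B1/\log x.\tag{2}$$
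This follows from the classical estimates (see [GS] and [IK, Chapter 8])
$$e^{-\mathbb D(1,n^{i\tau};x)^2}\log x\asymp\Big|\zeta\Big(1+\frac1{\log x}+i\tau\Big)\Big|\ll\frac1{|\tau|}+\log^{2/3}(2+|\tau|).$$

**Tao's theorem** ([T1, Theorem 1.3]). *Given $\delta>0$ and $a,b,c,d\in\mathbb N$ with $ad\ne bc$, there is $B$ with the following property. If $g:\mathbb N\to\mathbb U$ is multiplicative, $x\ge B$, and*
$$\Big|\sum_{n\le x}\frac{g(an+b)\overline{g(cn+d)}}n\Big|\ge\delta\log x,\tag{3}$$
*then $\mathbb D(g,\chi n^{it};x)\le B$ for some character $\chi$ of modulus at most $B$ and some $|t|\le Bx$.*

The following consequence is standard.

**Lemma 1.** *Let $g:\mathbb N\to\mathbb U$ be multiplicative. Suppose that $g^M\sim1$ for some $M\geq 1$, and that $g\not\sim\chi$ for every Dirichlet character $\chi$. Then $g(an+b)\overline{g(cn+d)}$ has logarithmic mean $0$ whenever $ad\ne bc$.*

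*Proof.* Otherwise, for some fixed $\chi$ and arbitrarily large $x$, we have $\mathbb D(g,\chi n^{it};x)=O(1)$ with $t=t(x)=O(x)$. Let $K$ be a common multiple of $M$ and the order of $\chi$. Taking $K$th powers gives $\mathbb D(1,n^{iKt};x)=O(1)$. So $t\ll1/\log x$ by (2), and $\mathbb D(g,\chi;x)=O(1)$ by (1). Hence $g\sim\chi$, a contradiction. ∎

### Means

As in [T2], we average with zeta weights. For a bounded sequence $u$ put
$$\mathbb E\,u=\mathbb E\,u(n)=\lim_{s\to1^+}\frac1{\zeta(s)}\sum_{n\ge1}\frac{u(n)}{n^s}.$$
The limit is taken along a fixed non-principal ultrafilter on the points $s=1+1/N$, so it always exists.

The functional $\mathbb E$ is linear and positive. By partial summation it equals the logarithmic mean whenever that exists. Since $(an+b)^{-s}=(an)^{-s}+O_{a,b}(n^{-2})$,
$$\mathbb E\,u(n)1_{n\equiv b\ (a)}=\tfrac1a\,\mathbb E\,u(an+b).\tag{4}$$
In particular, $\mathbb E$ is translation invariant.

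For multiplicative $g:\mathbb N\to\mathbb U$, the Euler product gives
$$|\mathbb E\,g|=\prod_p\Big|\Big(1-\frac1p\Big)\sum_{j\ge0}\frac{g(p^j)}{p^j}\Big|.\tag{5}$$
Indeed, for large $p$ the factor at $s\ge 1$ has modulus $\exp\big(-(1-\operatorname{Re}g(p))p^{-s}+O(p^{-2})\big)$. So we may let $s\to1$ by monotone and dominated convergence.

Thus $\mathbb E\,g=0$ unless $g\sim1$. If $g$ is completely multiplicative, no factor vanishes, so $\mathbb E\,g\ne0$ exactly when $g\sim1$. In particular, a character $\xi$ with $\xi\sim1$ is principal.

**Lemma 2.** *Let $g:\mathbb N\to\mathbb U$ be multiplicative with $g\sim\chi$, where $\chi$ is primitive mod $q$. For $(b,m)=1$,*
$$\mathbb E\,g(mn+b)=\begin{cases}\chi(b)c(m)&\text{if }q\mid m,\\0&\text{otherwise,}\end{cases}\qquad c(m):=\frac m{\varphi(m)}\,\mathbb E\,g(n)\overline{\chi(n)}1_{(n,m)=1}.$$
*The number $c(m)$ depends only on the primes dividing $m$, and $|c(w!)|\to1$ as $w\to\infty$.*

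*Proof.* By (4) and orthogonality, the mean equals $\frac m{\varphi(m)}\sum_{\psi\bmod m}\psi(b)\,\mathbb E\,g\bar\psi$. A nonzero term requires $g\sim\psi$. Then $\chi\bar\psi\sim1$, so $\psi$ is induced by $\chi$. This proves the formula. By (5), $|c(w!)|$ is the tail over $p>w$ of a convergent product, so it tends to $1$. ∎

## 3. Proof of Theorem A

The nonzero values of $f$ are roots of unity, so $f^M\sim1$ for some $M$. Let $P$ be the product of the primes at which $f$ vanishes. The sequence $R(n)=\sum_{j\le n}f(j)-\alpha n$ is bounded, and
$$f(n)=\alpha+R(n)-R(n-1).\tag{6}$$

**Step 1: $f\sim\chi$ for some primitive character $\chi$ mod $q$, possibly with $q=1$.** This is Tao's argument [T2]. If the claim fails, then $\alpha=\mathbb E f=0$ by (5). Lemma 1 now gives
$$4\sup|R|^2\ge\mathbb E\,|f(n+1)+\dots+f(n+H)|^2=H\varphi(P)/P$$
for every $H$, which is absurd.

**Step 2: Bessel's inequality.** Put $F(m)=\mathbb E\,f(n)e(n/m)$. For $m\ge2$, (6) and translation invariance give
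$$F(m)=(1-e(1/m))\,\mathbb E\,R(n)e(n/m).$$
The sequences $n\mapsto e(n/m)$ are orthonormal for the form $\langle u,v\rangle=\mathbb E\,u\bar v$. Also $|1-e(1/m)|\le2\pi/m$. Hence
$$\sum_{m\ge2}|mF(m)|^2\le4\pi^2\,\mathbb E|R|^2<\infty.\tag{7}$$

**Step 3: a Gauss sum.** Formulas of the following kind are familiar from the study of exponential sums; see [BG]. Let $G$ be the Gauss sum of $\chi$. We use two standard facts [MV, Theorems 9.7 and 9.10]: $G\ne0$, and for $q\mid r$,
$$\sum_{b\bmod r,\ (b,r)=1}\chi(b)e(b/r)=\mu(r/q)\chi(r/q)\,G.$$
Split $F(m)$ according to $d=(n,m)$. By (4), complete multiplicativity and Lemma 2,
$$mF(m)=\sum_{dr=m}f(d)\sum_{\substack{b\bmod r\\(b,r)=1}}e(b/r)\,\mathbb E\,f(rn+b)=G\sum_{dr=m,\ q\mid r}f(d)\,c(r)\,\mu(r/q)\chi(r/q).$$
Take $m=qp^\nu$, with $p$ prime and $\nu\ge1$. Only $r=q$ and $r=qp$ contribute, so
$$mF(m)=G\,f(p)^{\nu-1}\big(f(p)c(q)-\chi(p)c(qp)\big).$$
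If $p\mid q$, then $\chi(p)=0$. If $p\nmid q$, removing the multiples of $p$ by (4) gives
$$c(qp)=c(q)\,\frac{p-f(p)\overline{\chi(p)}}{p-1}.$$
Put $\kappa_p=1$ in the first case and $\kappa_p=p/(p-1)$ in the second. In both cases
$$qp^\nu F(qp^\nu)=\kappa_p\,G\,c(q)\,f(p)^{\nu-1}\big(f(p)-\chi(p)\big).\tag{8}$$
Here $c(q)\ne0$, since $f\bar\chi$ is completely multiplicative and $f\bar\chi\sim1$.

Now let $p\nmid P$, so that $|f(p)|=1$. The modulus of (8) does not depend on $\nu$, and by (7) it tends to $0$ as $\nu\to\infty$. Hence $f(p)=\chi(p)$. Therefore $f(n)=\chi(n)1_{(n,P)=1}$, which is a Dirichlet character mod $qP$. ∎

## 4. The gap theorems

The first lemma is the usual preliminary reduction. The argument that fixes $t$ is due to Elliott [E, Lemma 17].

**Lemma 3.** *Let $f:\mathbb N\to\mathbb U$ be multiplicative, and assume one of the following.*

*(i) For every large $x$, (3) holds for some $g=f^j$, with $j,a,b,c,d\le J$ and $ad\ne bc$.*

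*(ii) $|f|=1$, and for some $a\in\mathbb N$ and $z\in\mathbb T$ we have $|f(an+2)\overline{f(an+1)}-z|\ge\varepsilon$ for all large $n$.*

*Then there are $M=O(1)$ and $t\in\mathbb R$ such that $f_0(n)=f(n)n^{-it}$ satisfies $\mathbb D(f_0^M,1;\infty)=O(1)$. The constants depend only on $J,\delta$ in case (i), and only on $a,\varepsilon$ in case (ii).*

*Proof.* We first reduce (ii) to (i). Let $K=\lceil8/\varepsilon^2\rceil$ and $y=\bar zf(an+2)\overline{f(an+1)}$. For large $n$,
$$1+2\operatorname{Re}\sum_{0<j<K}\Big(1-\frac jK\Big)y^j=\frac1K\Big|\frac{y^K-1}{y-1}\Big|^2\le\frac12.$$
Averaging logarithmically over $n\le x$ gives (i), with $\delta=1/(2K)$.

Now assume (i). Choose an integer $B$ that works in Tao's theorem for all the relevant forms, and let $M=J!\,B!$. Raising the conclusion of that theorem to the power $M/j$ gives, for every large $x$,
$$\mathbb D(f^M,n^{i\tau(x)};x)=O(1)\quad\text{with}\quad\tau(x)=O(x).$$
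For $x\le x'\le x^2$, the triangle inequality and (2) give $\tau(x')-\tau(x)\ll1/\log x$. Summing along $x,x^2,x^4,\dots$ shows that $\tau(x)$ has a limit $\tau$, and that $\tau-\tau(x)\ll1/\log x$. By (1), $\mathbb D(f^M,n^{i\tau};x)=O(1)$ for all large $x$. Take $t=\tau/M$. ∎

Since $(1+1/n)^{it}\to1$, replacing $f$ by $f_0$ changes $f(n+1)\overline{f(n)}$ by only $o(1)$.

**Proposition 4.** *Let $f:\mathbb N\to\mathbb T$ be multiplicative with $f^M\sim1$. Let $k\ge1$ be least such that $f^k\sim\psi$ for some primitive character $\psi$, and let $r$ be its conductor. Suppose that $A\in\mathbb N$ satisfies*
$$A\text{ is even, and }A\not\equiv1\ (\mathrm{mod}\ p)\text{ for every prime }p\le M+1\text{ dividing }r.\tag{$*$}$$
*Then there is a sequence of $n\to\infty$ along which the least prime factor of $n(An+1)$ tends to infinity and*
$$f(An+1)\overline{f(An)}\to\overline{f(A)}.$$

*Proof.* Let $w\ge\max(A,r)$ and $W=w!$. Write $\psi$, viewed mod $W$, as a product of characters $\psi_p$ to prime power moduli. Since $\psi^M\sim f^{kM}\sim1$, each $\psi_p^M$ is principal.

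*Choosing a progression.* For each $p\le w$ there is a unit $u_p$ with $\psi_p(u_p)=1$ and $u_p\not\equiv A\pmod p$. If $A\not\equiv1\pmod p$, take $u_p=1$. Otherwise, by $(*)$, $p$ is odd and one of two cases holds:

- $p\nmid r$, and we take $u_p=-1$;
- $p>M+1$, and we take the $M$th power of a primitive root mod $p$.

By the Chinese remainder theorem there is $u$ with $\psi(u)=1$ and $(u(u-A),W)=1$. Choose $b\ge1$ with $b(u-A)\equiv1\pmod W$, and put $b'=Ab+1$. Then $b'\equiv ub\pmod W$. So $b$ and $b'$ are coprime to $W$, and $\psi(b')=\psi(b)$. Define
$$v(m)=f(AWm+b')\,\overline{f(Wm+b)}.$$

*The variance.* The moduli $W$ and $AW$ have the same prime factors. By Lemma 2, the unimodular sequences $f^k(Wm+b)$ and $f^k(AWm+b')$ therefore have the same mean $\gamma=\psi(b)c(W)$. Each has variance $1-|\gamma|^2$, so by Cauchy–Schwarz
$$\mathbb E\,|v^k-1|\le2\sqrt{1-|\gamma|^2}.$$

*The geometric sum.* The two linear forms have determinant $AWb-Wb'=-W\ne0$. By Lemma 1 and the minimality of $k$, we have $\mathbb E\,v^j=0$ for $0<j<k$. Hence $\mathbb E\,|1+v+\dots+v^{k-1}|\ge1$. Since $|v^k-1|=|v-1|\,|1+v+\dots+v^{k-1}|$, it follows that
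$$\liminf_{m\to\infty}|v(m)-1|\le\mathbb E\,|v^k-1|\le2\sqrt{1-|\gamma|^2}.$$
The right side tends to $0$ as $w\to\infty$, by Lemma 2.

Finally, put $n=Wm+b$. Then $n(An+1)$ has no prime factor up to $w$. In particular $(n,A)=1$, so $f(An+1)\overline{f(An)}=\overline{f(A)}\,v(m)$. Choosing a suitable large $m$ for each $w$ gives the required sequence. ∎

Every multiple of $(M+1)!$ satisfies $(*)$.

### Proof of Theorem B

Take $M$, $t$ and $f_0$ from Lemma 3(ii), with $a=z=1$. Put $k=M$ and $q=(M+1)!$, and let $\chi$ be the principal character mod $q$.

As in [GS] and [KM], let $g$ be completely multiplicative, with $g(p)$ an $M$th root of unity nearest to $f_0(p)$. Since $1-\cos\theta\le1-\cos M\theta$ for $|\theta|\le\pi/M$,
$$\mathbb D(f_0,g;\infty)\le\mathbb D(f_0^M,1;\infty)=O_\varepsilon(1).$$
This proves (a).

Each $A=(2q)^l$ satisfies $(*)$. By Proposition 4, $\overline{f_0(A)}$ is a limit point of $f_0(n+1)\overline{f_0(n)}$. So $|f_0(A)-1|\ge\varepsilon$, which proves (b). ∎

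The same argument proves (b) with $q$ replaced by the conductor $r$ that Proposition 4 attaches to $f_0$.

### Proof of Theorem C

Suppose that $f_0=fn^{-it}$ satisfies $f_0^M\sim1$ for some $t$ and $M$. The closure $\Gamma$ of $f_0(\mathbb N)$ is a closed subsemigroup of a compact group, hence a group. Clearly $L\subseteq\Gamma$.

By Proposition 4, $L$ contains $\overline{f_0((M+1)!)}\,\overline{f_0(a)}$ for every $a\in\mathbb N$. These points are dense in $\Gamma$, and $L$ is closed, so $L=\Gamma$. This group is $\mu_k$ if $f_0$ has order $k$, and is $\mathbb T$ if $f_0$ has infinite order.

The supposition holds trivially when $fn^{-it}$ has finite order, which proves the first assertion. By Lemma 3(ii) it also holds whenever $L\ne\mathbb T$, and then $f_0$ must have finite order. This proves the second. ∎

### Proof of Theorem D

*Sufficiency.* If $p\mid n(n+1)$, then $|f(n)|$ and $|f(n+1)|$ differ by at least $1-|f(p)|$. Otherwise $p$ is odd and $\chi(n)\ne\chi(n+1)$. The values of $fn^{-it}$ at $n$ and $n+1$ are then distinct $k(p-1)$th roots of unity. In both cases the gaps are bounded below for large $n$.

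*Necessity.* Let $\varepsilon=\liminf|f(n+1)-f(n)|>0$. By Theorem C, some prime $p$ has $|f(p)|<1$. There is no second such prime $p'$, since taking $p^j\mid n$ and $p'^j\mid n+1$ with $j$ large would make both $f(n)$ and $f(n+1)$ small.

Assume that $p$ is odd. Let $f^*$ be the completely multiplicative function obtained by changing $f(p)$ to $1$. Lemma 3(ii) applies to $f^*$, with $a=p$, $z=1$ and $\varepsilon/2$. It gives $f_0=f^*n^{-it}$ with $f_0^M\sim1$.

Let $\Gamma$ be the closure of
$$\{(f_0(A),\,A\bmod p):p\nmid A\}\subset\mathbb T\times(\mathbb Z/p\mathbb Z)^\times.$$
It is a compact group. Let $A_0$ be the product of the primes up to $M+1$ other than $p$. The points with $A_0\mid A$ form a translate of the set above by one of its elements, so they are also dense in $\Gamma$.

Suppose that $(1,y)\in\Gamma$ with $y\ne1$. Then some multiple $A$ of $A_0$ has $A\equiv y\pmod p$ and $|f_0(A)-1|<\varepsilon$. This $A$ satisfies $(*)$. Along the sequence from Proposition 4 we eventually have $p\nmid An(An+1)$, and so
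$$|f(An+1)-f(An)|\to|f_0(A)-1|<\varepsilon.$$
This is a contradiction.

The first projection therefore identifies $\Gamma$ with a closed subgroup of $\mathbb T$. The group $\Gamma$ is disconnected, because it maps onto $(\mathbb Z/p\mathbb Z)^\times$. Hence this subgroup is some $\mu_K$.

Let $\chi$ be any character mod $p$ of order $p-1$. Then $(z,y)\mapsto\chi(y)$ is a character of $\Gamma\cong\mu_K$, so it equals $z^k$ for some $k\ge1$. Thus $f_0(n)^k=\chi(n)$ whenever $p\nmid n$. ∎

## 5. The refined form of Chudakov's conjecture

The same argument gives [KMPT, Corollary 1.5]. Let $f$ be completely multiplicative, with $|f(n)|\in\{0,1\}$ and $\sum_{n\le x}f(n)=\alpha x+O(1)$. If $\alpha=0$, assume also that $\sum_{f(p)=0}1/p<\infty$.

If $\alpha\ne0$, then $f\sim1$ by (5). Steps 2 and 3 apply directly, with $q=1$ and no twist ($t=0$).

If $\alpha=0$, then $|f|^2$ has positive mean. Expand the square in Step 1 for one large $H$, using logarithmic averages up to $x$. This verifies Lemma 3(i), which supplies $t$. Now replace $f(n)$ and $R(n)$ by $f(n)n^{-it}$ and $R(n)n^{-it}$. This changes (6) by $O(1/n)$, which $\mathbb E$ ignores. So Steps 1–3 apply, with $\mathbb E|f|^2$ in place of $\varphi(P)/P$.

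In both cases, by (8), each prime $p\nmid q$ with $f(p)=0$ contributes at least $|G\,c(q)|^2$ to (7) through the term $m=qp$. So there are only finitely many such primes. The original $f$ is therefore a Dirichlet character times $n^{it}$, and it is a principal character if $\alpha\ne0$.
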